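\documentclass[11pt,reqno]{amsart}

\usepackage[american]{babel}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\amin}{\alpha_{\rm min}}
\newcommand{\tcom}{t_{\rm com}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\lsi}{lsi}
\DeclareMathOperator{\mlsi}{mlsi}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
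\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Log-Sobolev constant of the inclusion process]{Log-Sobolev constant of the symmetric inclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to universal factors, the log-Sobolev constant of the symmetric inclusion process on an arbitrary finite weighted graph, in the log-concave regime and at all densities bounded away from zero. We do the same for its modified log-Sobolev constant and for the Brownian energy process. Unlike the spectral gap, these constants are not those of a random walk: they are given by the best constant in a discrete Moser--Trudinger inequality on the graph. On the $d$-dimensional torus of side $L$ they have the diffusive order $L^{-2}$ if and only if $d\le 2$. For $d\ge3$ and fixed density, their order is $L^{-d}(\log L)^d$. The main tool is a maximum principle for the generating function of a ground state.
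\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction, models, and main results}

Log-Sobolev inequalities quantify convergence to equilibrium in relative entropy, and they see rare configurations that the spectral gap does not. For the classical conservative systems on boxes of side $L$, the two notions nevertheless give the same scale: the log-Sobolev constant and the spectral gap are both of order $L^{-2}$, in every dimension \cite{LY93,LeeYau,LPY,DPP}.

This paper concerns the \emph{symmetric inclusion process} (SIP) and its diffusion counterpart, the \emph{Brownian energy process} (BEP), two models of heat conduction from \cite{GKR,GKRV}. Kim and Sau \cite{KS} proved that, in the log-concave regime, both have the same spectral gap as a single random walk, on every graph. They left open the problem of finding sharp log-Sobolev and modified log-Sobolev inequalities. We solve this problem up to universal constants, for the BEP and for SIP at densities bounded away from zero. The answer is a nonlinear variational problem on the graph, and it departs from the classical picture in dimension three and higher.

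\subsection{SIP and its log-Sobolev constants}
Fix a connected graph $G=(V,(c_{xy})_{x,y\in V})$ on $n\ge2$ sites, with weights $c_{xy}=c_{yx}\ge0$ and $c_{xx}=0$. Fix also positive site weights $\alpha=(\alpha_x)_{x\in V}$, with sum $|\alpha|$ and minimum $\amin$. The symbol $\sum_{xy}$ denotes a sum over unordered pairs of distinct sites.

The process ${\rm SIP}_k(G,\alpha)$ lives on $\Xi_k:=\{\eta\in\N_0^V:\sum_x\eta_x=k\}$ and has generator
\[
L_kf(\eta)=\sum_{x,y\in V}c_{xy}\,\eta_x\,(\alpha_y+\eta_y)\left(f(\eta-\delta_x+\delta_y)-f(\eta)\right).
\]
It is reversible for
\begin{equation}\label{eq:mu}
\mu_k(\eta)=\frac1{b_{|\alpha|}(k)}\prod_{x\in V}b_{\alpha_x}(\eta_x),\qquad b_a(m):=\frac{\Gamma(a+m)}{\Gamma(a)\,m!}.
\end{equation}
The condition $\amin\ge1$ defines the \emph{log-concave regime}, and $\varrho:=k/|\alpha|$ is the \emph{density}. For $k=1$ we get the random walk with rates $c_{xy}\alpha_y$, whose spectral gap we call $\gap_{\rm RW}$. Thus
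\begin{equation}\label{eq:poincare}
\sum_{xy}c_{xy}\,\alpha_x\alpha_y\,(\phi(x)-\phi(y))^2\ge\gap_{\rm RW}\,\min_{m\in\R}\sum_{x\in V}\alpha_x(\phi(x)-m)^2,\qquad\phi\in\R^V.
\end{equation}

Let $\cE_k(f,g):=-\mu_k(fL_kg)$ and $\cE_k(f):=\cE_k(f,f)$, and write $\Ent(F):=\mu_k(F\log F)-\mu_k(F)\log\mu_k(F)$. The \emph{log-Sobolev} and \emph{modified log-Sobolev constants} are
\[
\lsi_k(G,\alpha):=\inf_f\frac{\cE_k(f)}{\Ent(f^2)},\qquad\mlsi_k(G,\alpha):=\inf_{F>0}\frac{\cE_k(F,\log F)}{\Ent(F)},
\]
where the infima run over functions with non-zero denominator. One always has $4\lsi_k\le\mlsi_k$, see \cite{DSC}.

We compare these constants with a quantity that involves only functions on $V$. For $\varrho\in(0,\infty]$, consider the set of \emph{profiles}
\[
\Theta_\varrho:=\Big\{\theta\in(0,\infty)^V:\ \sum_{x\in V}\alpha_x\theta_x=|\alpha|,\ \ \min_{x\in V}\theta_x\ge\frac1{1+\varrho}\Big\}.
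\]
One should think of $\theta_x$ as the local mean of $\alpha_x+\eta_x$ divided by its equilibrium value, so that the lower bound on $\theta_x$ reflects $\eta_x\ge0$. Set
\[
\cD(\theta):=\sum_{xy}c_{xy}\,\alpha_x\alpha_y\,\frac{(\theta_x-\theta_y)^2}{\theta_x\theta_y},\qquad\cH(\theta):=\sum_{x\in V}\alpha_x\,(\theta_x-1-\log\theta_x),
\]
and
\begin{equation}\label{eq:kappa}
\kappa_\varrho(G,\alpha):=\inf\Big\{\frac{\cD(\theta)}{\cH(\theta)}:\ \theta\in\Theta_\varrho,\ \theta\not\equiv1\Big\}.
\end{equation}
Write $u=\log\theta$, and let $\langle\,\cdot\,\rangle$ be the average over $V$ with weights $\alpha_x/|\alpha|$. Then $\kappa_\infty$ is the largest $\kappa$ such that
\begin{equation}\label{eq:MT}
\kappa\,|\alpha|\,\log\big\langle e^{u-\langle u\rangle}\big\rangle\le\sum_{xy}c_{xy}\,\alpha_x\alpha_y\;4\sinh^2\Big(\frac{u_x-u_y}2\Big),\qquad u\in\R^V.
\end{equation}
This is a discrete form of the inequality of Trudinger and Moser \cite{Tru,Mos}, so we call $\kappa_\varrho$ the \emph{Moser--Trudinger constant}. It is non-increasing in $\varrho$. Testing \eqref{eq:kappa} on $\theta=1+\varepsilon\phi$ and letting $\varepsilon\to0$ gives
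\begin{equation}\label{eq:kappa-gap}
\kappa_\varrho\le2\gap_{\rm RW}.
\end{equation}

Our main result is the following.

\begin{theorem}\label{th:SIP}
There is a universal constant $C$ such that, for every $G$, every $\alpha$ with $\amin\ge1$ and every $k\in\N$, with $\varrho=k/|\alpha|$,
\[
\frac{\kappa_\varrho(G,\alpha)}{C\log(2+1/\varrho)}\le4\lsi_k(G,\alpha)\le\mlsi_k(G,\alpha)\le4\Big(2+\frac1\varrho\Big)\kappa_\varrho(G,\alpha).
\]
\end{theorem}

The bounds match whenever the density is bounded away from zero. For instance:

\begin{corollary}\label{cor:SIP}
There is a universal constant $C$ such that, for every $G$, every $\alpha$ with $\amin\ge1$ and every $k\ge|\alpha|$,
\[
C^{-1}\kappa_\varrho(G,\alpha)\le\lsi_k(G,\alpha)\le\mlsi_k(G,\alpha)\le12\,\kappa_\varrho(G,\alpha).
\]
\end{corollary}

As with Aldous' spectral gap conjecture \cite{CLR}, a problem about arbitrarily many interacting particles is reduced to a problem in $n$ variables, with no assumption on the geometry.

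\subsection{BEP and its log-Sobolev constant}
The process ${\rm BEP}(G,\alpha)$ is the diffusion on the simplex $\Delta_V$ of probability vectors on $V$ with generator
\[
\cL=\sum_{xy}c_{xy}\left\{\zeta_x\zeta_y\,(\partial_x-\partial_y)^2-(\alpha_y\zeta_x-\alpha_x\zeta_y)(\partial_x-\partial_y)\right\},\qquad\partial_x:=\partial_{\zeta_x}.
\]
It is reversible for the Dirichlet distribution $\pi={\rm Dir}(\alpha)$, and its Dirichlet form is
\[
\cE(f,g)=\sum_{xy}c_{xy}\int\zeta_x\zeta_y\,(\partial_xf-\partial_yf)(\partial_xg-\partial_yg)\,\dd\pi.
\]
Let $\lsi_{\rm BEP}(G,\alpha)$ be the infimum of $\cE(f,f)/\Ent_\pi(f^2)$ over smooth $f$. By the chain rule, the modified constant is exactly $4\lsi_{\rm BEP}$.

\begin{theorem}\label{th:BEP}
There is a universal constant $C$ such that, for every $G$ and every $\alpha$ with $\amin\ge1$,
\[
C^{-1}\kappa_\infty(G,\alpha)\le\lsi_{\rm BEP}(G,\alpha)\le\kappa_\infty(G,\alpha).
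\]
\end{theorem}

For the BEP, $\cH(\theta)$ and $\cD(\theta)$ are the relative entropy and the entropy production of the product of gamma laws with shapes $\alpha_x$ and scales $\theta_x$. The theorem thus says that local equilibria are optimal test functions, up to a constant, on every graph.

\subsection{Tori and graphs of bounded degree}
We now evaluate the answer. Let $\tcom$ be the maximal commute time of the random walk. That is, $\tcom=|\alpha|R$, where $R$ is the largest effective resistance between two sites for the conductances $c_{xy}\alpha_x\alpha_y$.

\begin{theorem}\label{th:examples}
Let $\alpha\equiv a\ge1$, and let all edges have weight one. Let $\gamma$ be either $\lsi_k$ or $\mlsi_k$, with $\varrho=k/|\alpha|\ge1$, or else $\lsi_{\rm BEP}$, with $\varrho=\infty$.
\begin{enumerate}
\item[(a)] On the torus $(\Z/L\Z)^d$, $L\ge3$, up to factors depending only on $d$,
\[
\frac\gamma a\asymp\begin{dcases}L^{-2}&\text{if }d=1,2,\\ \frac{(\log L)^d}{L^d\,\log(1+\varrho\wedge L)}&\text{if }d\ge3.\end{dcases}
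\]
\item[(b)] On any graph of maximal degree at most $\Delta$, for some $C_\Delta$ depending only on $\Delta$,
\[
\frac1{C_\Delta\,\tcom}\le\gamma\le\frac{\exp(C_\Delta\sqrt{\log n})}{\tcom}.
\]
\end{enumerate}
\end{theorem}

On graphs of bounded degree, the relevant time scale is therefore the commute time rather than the relaxation time. On a bounded-degree expander with $a=1$, the spectral gap is of order one, but $\gamma=n^{-1+o(1)}$. The cause is condensation. Gathering a positive fraction of the mass near one site costs entropy of order $n$, whereas in $d\ge3$ a suitably shaped peak has entropy production of order $(\log L)^d$ only.

By the bounds of Diaconis and Saloff-Coste \cite{DSC}, Corollary \ref{cor:SIP} also determines the worst-case $L^2$-mixing time of SIP, on every graph, up to a factor of order $\log k$. On the torus with $d\ge3$, at fixed $a$ and $\varrho$, this time is $L^d$ up to logarithms, although the relaxation time is of order $L^2$.

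\subsection{Related work, proof strategy, and open problems}

\subsubsection{Spectral gap and mixing}
After \cite{KS}, the gap of SIP outside the log-concave regime was studied in \cite{KS2}. For the related Kipnis--Marchioro--Presutti (KMP) model and other exchange models, Kim, Quattropani and Sau \cite{KQS} compared the gap with that of one particle, and Caputo, Quattropani and Sau \cite{CQS} proved that two particles always determine it. Total variation mixing of the KMP model on general graphs is treated in \cite{Chen}. These works do not address log-Sobolev inequalities.

\subsubsection{Log-Sobolev inequalities}
Diffusive log-Sobolev inequalities on boxes are known for Kawasaki and exclusion dynamics \cite{LY93,LeeYau}, for Ginzburg--Landau models \cite{LPY}, and for zero-range processes with roughly linear rates \cite{DPP}. In these models the single-site laws have tails lighter than exponential, which prevents condensation. On the complete graph the BEP is the Wright--Fisher diffusion, whose log-Sobolev inequality is due to Stannat \cite{Sta}. We are not aware of earlier sharp estimates for SIP or the BEP on growing lattices, even for $d=1$.

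The continuum versions of $\cH$ and $\cD$ occur in the large deviations of the KMP model \cite{BGL05}. Heydecker \cite{Hey} showed that these large deviations are pathological for $d\ge2$, and used the Moser--Trudinger inequality to distinguish $d=2$ from $d\ge3$. The threshold in Theorem \ref{th:examples}(a) has the same analytic origin.

\subsubsection{Discussion on proof strategy}
The upper bound comes from exponential tilts of $\mu_k$. The lower bound has three steps.

The first step is the main new ingredient (Proposition \ref{pr:max}). Given a potential $U$, we take the ground state of $-L_k-U$ and maximize its generating function against an explicit weight. The maximizer is a profile. The first- and second-order conditions at the maximum bound the ground state energy from below by $\cD$ of that profile, minus an average of $U$.

This is in the spirit of Lieb's coherent-state bounds \cite{Lieb}, but it has no additive error proportional to the total edge weight. Such an error would be far too large here. The variables of the generating function are akin to the hidden parameters of \cite{CQS}, although for SIP they do not evolve by a Markov process.

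In the second step we show that on orthogonal polynomials of degree $j$ the eigenvalues of $-L_k$ are at least of order $\kappa_\varrho\,(j\wedge|\alpha|)$. We use the decomposition of the Dirichlet form from \cite{KS}, which adapts an idea of Hermon and Salez \cite{HS}. That decomposition loses at sites carrying many particles, and the first step controls those sites.

In the third step we treat degrees below $|\alpha|$ by hypercontractivity. For higher degrees, a log-Sobolev inequality with an additive defect of order $|\alpha|$ suffices. We obtain it from a random spanning tree and a second use of the first step.

\subsubsection{Open problems}
We do not treat $\amin<1$. We also do not identify the exact order of the constants as $\varrho\to0$. In that regime the logarithm in Theorem \ref{th:SIP} cannot simply be dropped. Indeed, on the complete graph with $c_{xy}=1/n$ and $\alpha\equiv1$ one has $\cD(\theta)=\sum_x(1/\theta_x-1)\ge\cH(\theta)$, so $\kappa_\varrho\in[1,2]$, whereas $\lsi_1\asymp1/\log n$. Finally, it would be interesting to find the exact asymptotics of $L^2\lsi_{\rm BEP}$ for $d=2$, and an analogue of Theorem \ref{th:BEP} for the KMP model.

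\subsection{Structure of the paper}
Sections \ref{sec:UB} and \ref{sec:LB} contain the upper and the lower bound in Theorem \ref{th:SIP}. Theorem \ref{th:BEP} is deduced in Section \ref{sec:BEP}. The \hyperref[sec:app]{Appendix} estimates $\kappa_\varrho$ and proves Theorem \ref{th:examples}.

Outside the Appendix, $C$ denotes a universal constant whose value may change. We write $z^\eta:=\prod_xz_x^{\eta_x}$ and $t\cdot\eta:=\sum_xt_x\eta_x$. We will use the following standard description of $\mu_k$. If $\zeta\sim\pi$ and, given $\zeta$, $\eta$ is multinomial with parameters $k$ and $\zeta$, then
\begin{equation}\label{eq:conjugacy}
\eta\sim\mu_k,\qquad\text{and given }\eta,\quad\zeta\sim{\rm Dir}(\alpha+\eta).
\end{equation}

\section{Proof of upper bound in Theorem \ref{th:SIP}}\label{sec:UB}

We test the modified log-Sobolev inequality on exponential tilts, and express both sides through the mean profile of the tilt.

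\begin{lemma}\label{lem:tilt}
Let $\amin\ge1$ and $w\in(0,\infty)^V$. Set $F(\eta):=w^\eta/\mu_k(w^\eta)$ and $\theta_x:=\mu_k(F\eta_x)/(\varrho\alpha_x)$. Then
\[
\cE_k(F,\log F)\le4\,\cD(\theta),\qquad\Ent(F)\ge\Big(1+\frac1{\varrho\min_x\theta_x}\Big)^{-1}\cH(\theta).
\]
\end{lemma}

\begin{proof}
Put $\rho:=\varrho\,\theta$. Since $L_k\eta_x=\sum_yc_{xy}(\alpha_x\eta_y-\alpha_y\eta_x)$, we have
\begin{equation}\label{eq:production}
\cE_k(F,\log F)=\sum_{xy}c_{xy}\,\alpha_x\alpha_y\,(\rho_x-\rho_y)\log\frac{w_x}{w_y}.
\end{equation}
Fix $x\ne y$ with $q:=w_y/w_x\le1$. Expand $Z(s):=\prod_v(1-w_vs)^{-\alpha_v}=\sum_mZ_ms^m$, with $Z_m=0$ for $m<0$, and let $p_i:=w_x^iZ_{k-i}/Z_k$. As $\alpha_x\ge1$, the series $(1-w_xs)Z(s)$ has non-negative coefficients, so $0\le p_i\le1$. By \eqref{eq:mu}, $\mu_k(F\eta_v)=w_v\,\partial_{w_v}\log Z_k$ for every $v$. This gives
\[
\rho_x=\sum_{i\ge1}p_i,\qquad\rho_y=\sum_{i\ge1}q^ip_i,\qquad\rho_x-\rho_y=\Big(\frac1q-1\Big)\sum_{j\ge1}q^j\sum_{i\ge j}p_i.
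\]
Let $J:=\lceil\rho_x/2\rceil$. For $j\le J$ we have $\sum_{i\ge j}p_i\ge\rho_x-(j-1)\ge\rho_x/2$. The $p_i$ lie in $[0,1]$ and have sum at most $2J$, so $\rho_y\le\sum_{j=1}^{2J}q^j\le2\sum_{j=1}^Jq^j$. Hence the double sum above is at least $\rho_x\rho_y/4$, and
\[
0\le\log\frac{w_x}{w_y}\le\frac1q-1\le\frac{4(\rho_x-\rho_y)}{\rho_x\rho_y}.
\]
Together with \eqref{eq:production}, this proves the first bound.

For $t\in\R^V$, the sequence $m\mapsto\mu_m(e^{t\cdot\eta})=\int(\sum_x\zeta_xe^{t_x})^m\,\dd\pi$ is convex. The product of negative binomial laws with shapes $\alpha_x$ and means $\varrho\alpha_x$ is a mixture of the measures $\mu_m$, in which $m$ has mean $k$. By Jensen's inequality,
\[
\mu_k(e^{t\cdot\eta})\le\prod_{x\in V}\big(1-\varrho(e^{t_x}-1)\big)^{-\alpha_x}
\]
whenever all the bases are positive. Choose $e^{t_x}=\rho_x(1+\varrho)/(\varrho(1+\rho_x))$ in the entropy inequality $\Ent(F)\ge\mu_k(F\,t\cdot\eta)-\log\mu_k(e^{t\cdot\eta})$. We obtain
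\[
\Ent(F)\ge\sum_{x\in V}\alpha_x\,h(\theta_x),\qquad h(s):=\varrho s\log s-(1+\varrho s)\log\frac{1+\varrho s}{1+\varrho}.
\]
Now $h(1)=h'(1)=0$ and $h''(s)=s^{-2}(1+1/(\varrho s))^{-1}$, while $s-1-\log s$ has second derivative $s^{-2}$. Since $\min_x\theta_x\le1$, the second bound follows.
\end{proof}

\begin{proof}[Proof of upper bound in Theorem \ref{th:SIP}]
Let $\theta\in\Theta_\varrho$, $\theta\not\equiv1$. The vector $(\varrho\alpha_x\theta_x)_{x\in V}$ lies in the relative interior of the convex hull of $\Xi_k$. It is therefore the mean of $\eta$ under some exponential tilt of $\mu_k$. Since $\min_x\theta_x\ge1/(1+\varrho)$, Lemma \ref{lem:tilt} gives $\mlsi_k\le4(2+1/\varrho)\,\cD(\theta)/\cH(\theta)$. Now minimize over $\theta$.
\end{proof}

\section{Proof of lower bound in Theorem \ref{th:SIP}}\label{sec:LB}

In this section we prove that
\begin{equation}\label{eq:goal}
\Ent(f^2)\le\frac{C\log(2+1/\varrho)}{\kappa_\varrho}\,\cE_k(f),\qquad f\in\R^{\Xi_k}.
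\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\mu_k)$.

\subsection{Preliminaries}
For $\xi\in\Xi_{k-1}$, set $\beta:=\alpha+\xi$ and $f_\xi(x):=f(\xi+\delta_x)$. Note that $|\beta|=|\alpha|+k-1$. From \eqref{eq:mu},
\begin{equation}\label{eq:add}
\frac k{|\beta|}\,\mu_{k-1}(\xi)\,\beta_x=\mu_k(\xi+\delta_x)\,(\xi_x+1),
\end{equation}
and therefore, as in \cite[Section 3.2]{KS},
\begin{equation}\label{eq:decomp}
\cE_k(f)=\sum_{\xi\in\Xi_{k-1}}\frac k{|\beta|}\,\mu_{k-1}(\xi)\sum_{xy}c_{xy}\,\beta_x\beta_y\,(f_\xi(x)-f_\xi(y))^2.
\end{equation}
Define
\[
\cK_k:=\Big\{f\in\R^{\Xi_k}:\ \sum_{x\in V}\beta_xf_\xi(x)=0\ \text{ for all }\xi\in\Xi_{k-1}\Big\}.
\]
Let $\cP_j\subseteq L^2(\mu_k)$ consist of the polynomials in $\eta$ of degree at most $j$. Let $\cV_j$ be the orthogonal complement of $\cP_{j-1}$ in $\cP_j$, with $\cV_0$ the constants. Then $L^2(\mu_k)=\bigoplus_{j=0}^k\cV_j$, and we write $f=\sum_jf_j$ accordingly.

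\begin{lemma}\label{lem:levels}
For $1\le j\le k$, the space $\cV_j$ is invariant under $L_k$. The spectrum of $L_k$ on $\cV_j$ equals that of $L_j$ on $\cK_j$.
\end{lemma}

\begin{proof}
Let $\mathfrak a_kg(\eta):=\sum_x\eta_x\,g(\eta-\delta_x)$. By \cite[Sections 2 and 3.1]{KS}, $\mathfrak a_k$ is injective, $\mathfrak a_kL_{k-1}=L_k\mathfrak a_k$, and $\cK_k$ is the orthogonal complement of the image of $\mathfrak a_k$.

The map $\mathfrak a_k\cdots\mathfrak a_{j+1}$ sends the indicator of $\xi\in\Xi_j$ to a multiple of $\prod_x\binom{\eta_x}{\xi_x}$. Its image increases with $j$, and so equals $\cP_j$. Thus $L_k$ preserves each $\cP_j$, and its action on $\cP_j/\cP_{j-1}$ is conjugate to that of $L_j$ on $\R^{\Xi_j}/{\rm Im}\,\mathfrak a_j$. By self-adjointness, these quotients can be identified with $\cV_j$ and $\cK_j$.
\end{proof}

\begin{lemma}\label{lem:split}
It suffices to prove \eqref{eq:goal} for $\alpha\in[1,2]^V$.
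\end{lemma}

\begin{proof}
Let $\amin\ge1$. Replace each site $x$ by $\lfloor\alpha_x\rfloor$ copies of weight $\alpha_x/\lfloor\alpha_x\rfloor\in[1,2]$. Give weight $c_{xy}$ to each edge between a copy of $x$ and a copy of $y\ne x$, and weight $M$ to each edge between two copies of the same site. Call the result $(G_M,\tilde\alpha)$, and note that $|\tilde\alpha|=|\alpha|$. Summing occupation numbers over copies maps ${\rm SIP}_k(G_M,\tilde\alpha)$ to ${\rm SIP}_k(G,\alpha)$. Hence $\lsi_k(G,\alpha)\ge\lsi_k(G_M,\tilde\alpha)$, and it remains to show that
\[
\liminf_{M\to\infty}\kappa_\varrho(G_M,\tilde\alpha)\ge\kappa_\varrho(G,\alpha).
\]

A function with zero sum supported on the copies of one site is an eigenfunction of the walk on $G_M$, with eigenvalue at least $M$. Functions constant on the copies of each site evolve as on $G$. So both walks have the same gap for large $M$.

Take almost optimal profiles $\theta^M$ along a sequence realizing the $\liminf$. Their ratios $\cD/\cH$ are bounded, by \eqref{eq:kappa-gap}. As $\varrho<\infty$, the set of profiles is compact, and we may assume that $\theta^M\to\theta$.

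If $\theta\not\equiv1$, then $\theta$ must be constant on the copies of each site, and the limit of the ratios is at least $\kappa_\varrho(G,\alpha)$. If $\theta\equiv1$, a Taylor expansion and \eqref{eq:poincare} show that this limit is at least $2\gap_{\rm RW}$, and we conclude by \eqref{eq:kappa-gap}.
\end{proof}

\subsection{A maximum principle for ground states}
The next result replaces an arbitrary function on $\Xi_k$ by a single profile, and a probability measure whose fluctuations around that profile are controlled.

\begin{proposition}\label{pr:max}
Let $\amin\ge1$ and $U\in\R^{\Xi_k}$. There exist $\rho\in(0,\infty)^V$ and a probability measure $Q$ on $\Xi_k$ with the following properties.
\begin{enumerate}
\item[(a)] If $t\in\R^V$ and $\rho_x(e^{4t_x}-1)<1$ for all $x$, then
\[
Q(e^{t\cdot\eta})\le\prod_{x\in V}\big(1-\rho_x(e^{4t_x}-1)\big)^{-\alpha_x/4}.
\]
\item[(b)] $Q(\eta_x)=\alpha_x\rho_x$ and $\Var_Q(\eta_x)\le4\alpha_x\rho_x(1+\rho_x)$. In particular, $\theta:=(1+\rho)/(1+\varrho)$ belongs to $\Theta_\varrho$.
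\item[(c)] For all $f\in\R^{\Xi_k}$,
\[
\cE_k(f)-\mu_k(Uf^2)\ge\Big(\frac{\cD(\theta)}{16}-Q(U)\Big)\|f\|_2^2.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be the smallest eigenvalue of $-L_k-U$. By the Perron--Frobenius theorem it has an eigenfunction $\psi>0$. Set $\Psi(z):=\mu_k(\psi\,z^\eta)$, and let $z$ be a point at which
\[
\Psi(z)\prod_{x\in V}(1-z_x^4)^{\alpha_x/4}
\]
is maximal over $[0,1]^V$. The maximum is positive, so $z\ne0$ and all $z_x<1$. All coefficients of $\Psi$ in degree $k$ are positive, so $\partial_x\Psi(z)>0$ for every $x$. The product has zero derivative in $z_x$ at $z_x=0$. Hence $z\in(0,1)^V$. Define
\[
\rho_x:=\frac{z_x^4}{1-z_x^4},\qquad Q(\eta):=\frac{\mu_k(\eta)\,\psi(\eta)\,z^\eta}{\Psi(z)}.
\]
Comparing $z$ with the point $(z_xe^{t_x})_{x\in V}$ gives (a).

Equality holds in (a) at $t=0$. Taking logarithms and expanding to second order, we find that $Q(\eta_x)=\alpha_x\rho_x$, and that the covariance matrix $\Sigma$ of $\eta$ under $Q$ satisfies
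\[
0\le\Sigma\le{\rm diag}(v),\qquad v_x:=4\alpha_x\rho_x(1+\rho_x),
\]
as quadratic forms. This proves (b).

For $x\ne y$, test the upper bound on $\delta_x/\sqrt{v_x}+\delta_y/\sqrt{v_y}$, test the lower bound on $\delta_x/\sqrt{v_x}-\delta_y/\sqrt{v_y}$, and subtract. With $N_{xy}:=(1-z_x^4)(1-z_y^4)$, we get
\begin{equation}\label{eq:cov}
\Sigma_{xy}\le\frac{\sqrt{v_xv_y}}2=\frac{2\sqrt{\alpha_x\alpha_y}\,z_x^2z_y^2}{N_{xy}}\le\frac{2\,\alpha_x\alpha_y\,z_x^2z_y^2}{N_{xy}}.
\end{equation}

Now pair the eigenvalue equation for $\psi$ with $z^\eta$ and use reversibility:
\[
E+Q(U)=Q\Big(\frac{-L_kz^\eta}{z^\eta}\Big)=\sum_{xy}c_{xy}\,e_{xy},
\]
where
\[
e_{xy}:=(z_x-z_y)\Big(\frac{\alpha_y\,Q(\eta_x)}{z_x}-\frac{\alpha_x\,Q(\eta_y)}{z_y}\Big)-\frac{(z_x-z_y)^2}{z_xz_y}\,Q(\eta_x\eta_y).
\]
Insert $Q(\eta_x)=\alpha_x\rho_x$ and $Q(\eta_x\eta_y)=\alpha_x\alpha_y\rho_x\rho_y+\Sigma_{xy}$. Since
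\[
z_x^3(1-z_y^4)-z_y^3(1-z_x^4)-(z_x-z_y)\,z_x^3z_y^3=z_x^3-z_y^3,
\]
we obtain from \eqref{eq:cov}
\begin{align*}
e_{xy}&=(z_x-z_y)^2\Big(\alpha_x\alpha_y\,\frac{z_x^2+z_xz_y+z_y^2}{N_{xy}}-\frac{\Sigma_{xy}}{z_xz_y}\Big)\\
&\ge\alpha_x\alpha_y\,\frac{(z_x-z_y)^2\,(z_x^2-z_xz_y+z_y^2)}{N_{xy}}
\ \ge\ \frac{\alpha_x\alpha_y}{16}\,\frac{(z_x^4-z_y^4)^2}{N_{xy}}.
\end{align*}
The last step uses $z_x^2-z_xz_y+z_y^2\ge(z_x+z_y)^2/4$ and $z_x^2+z_y^2\le2$. As $1+\rho_x=1/(1-z_x^4)$, the last fraction equals $(\theta_x-\theta_y)^2/(\theta_x\theta_y)$. Thus $E\ge\cD(\theta)/16-Q(U)$, which is (c).
\end{proof}

We apply this to two potentials. One measures depleted sites, and the other counts particles on crowded sites:
\[
U_{\rm dep}(\eta):=\sum_{x\in V}\log_+\frac{1+\varrho}{1+\eta_x},\qquad U_{\rm cr}(\eta):=\sum_{x\in V}\eta_x\,\one_{\{\eta_x>144(1+\varrho)\}}.
\]

\begin{lemma}\label{lem:potentials}
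Let $\alpha\in[1,2]^V$. For all $f\in\R^{\Xi_k}$,
\begin{align}
\mu_k(U_{\rm dep}f^2)&\le\frac{16}{\kappa_\varrho}\,\cE_k(f)+Cn\,\|f\|_2^2,\label{eq:dep}\\
\mu_k(U_{\rm cr}f^2)&\le\frac{112\,(1+\varrho)}{\kappa_\varrho}\,\cE_k(f)+\frac k{12}\,\|f\|_2^2.\label{eq:cr}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $Q(U)\le A\,\cH(\theta)+B$ for every pair $(\rho,Q)$ satisfying (a) and (b) of Proposition \ref{pr:max}. Applying that proposition to $\kappa_\varrho U/(16A)$, and using $\cD(\theta)\ge\kappa_\varrho\cH(\theta)$, we get
\[
\mu_k(Uf^2)\le\frac{16A}{\kappa_\varrho}\,\cE_k(f)+B\,\|f\|_2^2.
\]
It remains to find $A$ and $B$ in the two cases.

For $m\ge1$ we have $1-e^{-4/m}\ge1/(2m)$. Hence, by (a),
\[
Q(1+\eta_x\le m)\le e\,Q(e^{-\eta_x/m})\le e\Big(1+\frac{\rho_x}{2m}\Big)^{-1/4}\le e\Big(\frac{2m}{1+\rho_x}\Big)^{1/4}.
\]
For $m<1$ the probability is zero. Integrating this tail bound gives $Q\big(\log_+\frac{1+\rho_x}{1+\eta_x}\big)\le C$. Moreover, $\log_+(1/\theta_x)\le1+(\theta_x-1-\log\theta_x)$. Therefore $Q(U_{\rm dep})\le\cH(\theta)+Cn$, which proves \eqref{eq:dep}.

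If $\theta_x\ge2$, then
\[
Q(\eta_x)\le(1+\varrho)\,\alpha_x\theta_x\le7(1+\varrho)\,\alpha_x(\theta_x-1-\log\theta_x).
\]
If $\theta_x<2$, then (b) and $\alpha_x\le2$ give $Q(\eta_x^2)\le6\alpha_x\rho_x(1+\rho_x)\le12(1+\varrho)\alpha_x\rho_x$. Such a site thus contributes at most $\alpha_x\rho_x/12$ to $Q(U_{\rm cr})$. Summing over $x$, we get $Q(U_{\rm cr})\le7(1+\varrho)\cH(\theta)+k/12$, which proves \eqref{eq:cr}.
\end{proof}

\subsection{Spectral gap in each degree}

\begin{proposition}\label{pr:degree}
Let $\alpha\in[1,2]^V$ and $1\le j\le k$. For all $f\in\cV_j$,
\[
\cE_k(f)\ge\frac{\kappa_\varrho}{4000}\,(j\wedge|\alpha|)\,\|f\|_2^2.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:levels} and $\kappa_{j/|\alpha|}\ge\kappa_\varrho$, we may assume that $j=k$ and $f\in\cK_k$. Fix $\xi\in\Xi_{k-1}$ and set
\[
\phi:=f_\xi,\qquad B:=\{x:\xi_x>144(1+\varrho)\},\qquad D_\xi:=\sum_{xy}c_{xy}\,\beta_x\beta_y\,(\phi(x)-\phi(y))^2.
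\]
We have $\beta\ge\alpha$ everywhere, and $\beta\le145(1+\varrho)\alpha$ outside $B$. So \eqref{eq:poincare} and \eqref{eq:kappa-gap} give
\begin{equation}\label{eq:off-B}
\min_{m\in\R}\sum_{x\notin B}\beta_x(\phi(x)-m)^2\le\frac{290(1+\varrho)}{\kappa_\varrho}\,D_\xi.
\end{equation}
Writing $\beta(B):=\sum_{x\in B}\beta_x$, we claim that
\begin{equation}\label{eq:one-xi}
\sum_{x\in V}\beta_x\phi(x)^2\le\frac{290(1+\varrho)}{\kappa_\varrho}\,D_\xi+2\sum_{x\in V}\beta_x\phi(x)^2\Big(\one_B(x)+\frac{\beta(B)}{|\beta|}\Big).
\end{equation}
This is trivial if $\beta(B)>|\beta|/2$. Otherwise, let $m$ be the minimizer in \eqref{eq:off-B}, namely the $\beta$-weighted mean of $\phi$ on $B^c$. Since $f\in\cK_k$, we have $m\,\beta(B^c)=-\sum_{x\in B}\beta_x\phi(x)$. By Cauchy--Schwarz and $\beta(B)\le\beta(B^c)$,
\[
m^2\beta(B^c)\le\sum_{x\in B}\beta_x\phi(x)^2.
\]
Now \eqref{eq:one-xi} follows from \eqref{eq:off-B} and the identity
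\[
\sum_{x\notin B}\beta_x\phi(x)^2=\sum_{x\notin B}\beta_x(\phi(x)-m)^2+m^2\beta(B^c).
\]

Multiply \eqref{eq:one-xi} by $k\mu_{k-1}(\xi)/|\beta|$ and sum over $\xi$. We use \eqref{eq:decomp}, and \eqref{eq:add} with $\eta=\xi+\delta_x$. The left-hand side becomes $k\|f\|_2^2$. In the last term, $x\in B$ implies $\eta_x>144(1+\varrho)$, while $\beta(B)\le2U_{\rm cr}(\eta)$ and $|\beta|\ge k$. Therefore
\[
k\|f\|_2^2\le\frac{290(1+\varrho)}{\kappa_\varrho}\,\cE_k(f)+6\,\mu_k(U_{\rm cr}f^2)\le\frac{962(1+\varrho)}{\kappa_\varrho}\,\cE_k(f)+\frac k2\,\|f\|_2^2,
\]
by \eqref{eq:cr}. To conclude, note that $k/(1+\varrho)\ge(k\wedge|\alpha|)/2$.
\end{proof}

\subsection{Entropy and degree}
The next estimate does not involve the edges of $G$. We will use Rothaus' lemma \cite[Section 5.1]{BGL}:
\begin{equation}\label{eq:rothaus}
\Ent(f^2)\le\Ent\big((f-\mu_k(f))^2\big)+2\Var_{\mu_k}(f).
\end{equation}

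\begin{lemma}\label{lem:hyper}
Let $\amin\ge1$. For all $f\in\R^{\Xi_k}$,
\[
\Ent(f^2)\le C\log(2+1/\varrho)\sum_{j=1}^kj\,\|f_j\|_2^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: polynomials on the simplex.} For $a\ge1/2$, the Laguerre operator $s\partial_s^2+(a-s)\partial_s$ satisfies the Bakry--\'Emery condition ${\rm CD}(1/2,\infty)$. Hence the product Laguerre semigroup at time $\log3$ is a contraction from $L^2(\nu)$ to $L^4(\nu)$, where $\nu:=\otimes_x{\rm Gamma}(\alpha_x,1)$; see \cite[Section 2.7.3 and Chapter 5]{BGL}. This operator multiplies orthogonal polynomials of degree $i$ by $3^{-i}$. So $\|p\|_{L^4(\nu)}\le3^j\|p\|_{L^2(\nu)}$ for every polynomial $p$ of degree at most $j$.

On $\Delta_V$, such a polynomial agrees with a homogeneous one of degree $j$. A sample of $\nu$ has the form $S\zeta$, with $\zeta\sim\pi$ independent of the total mass $S$. Since the $L^4$-norm of $S^j$ dominates its $L^2$-norm, it follows that
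\begin{equation}\label{eq:simplex-hyper}
\|p\|_{L^4(\pi)}\le3^j\,\|p\|_{L^2(\pi)}.
\end{equation}

\emph{Step 2: polynomials on $\Xi_k$.} In the coupling \eqref{eq:conjugacy}, let $T:L^2(\pi)\to L^2(\mu_k)$ be the conditional expectation given $\eta$. Its adjoint $T^*$ is the conditional expectation given $\zeta$. We recall the classical diagonalization of $TT^*$ (cf.\ \cite{DKS}). Write $s_{[i]}$ and $s_{(i)}$ for falling and rising factorials. For $m\in\Xi_i$,
\[
T^*\prod_x(\eta_x)_{[m_x]}=k_{[i]}\,\zeta^m,\qquad T\zeta^m=\frac{\prod_x(\alpha_x+\eta_x)_{(m_x)}}{(|\alpha|+k)_{(i)}}.
\]
Thus $TT^*$ preserves $\cP_i$ and acts on $\cP_i/\cP_{i-1}$ as the scalar $\sigma_i:=k_{[i]}/(|\alpha|+k)_{(i)}$. Being self-adjoint, it equals $\sigma_i$ on $\cV_i$. The sequence $\sigma_i$ decreases. From $k_{[j]}\ge(k/e)^j$ we get $\sigma_j^{-1}\le(e(2+1/\varrho))^j$ for $j\le k$.

Given $g\in\cP_j$, let $p:=T^*\sum_{i\le j}\sigma_i^{-1}g_i$. Then $p$ has degree at most $j$, $Tp=g$, and $\|p\|_{L^2(\pi)}^2\le\sigma_j^{-1}\|g\|_2^2$. By Jensen's inequality and \eqref{eq:simplex-hyper},
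\begin{equation}\label{eq:discrete-hyper}
\|g\|_4\le e^{\ell j}\,\|g\|_2,\qquad g\in\cP_j,\qquad\ell:=3\log(2+1/\varrho).
\end{equation}

\emph{Step 3: entropy.} Let $\|f\|_2=1$. For $s\ge0$, let $g_s:=\sum_{j\le s/(4\ell)}f_j$ and $h_s:=f-g_s$. Distinguishing which of $|g_s|$ and $|h_s|$ is larger, we find
\[
f^2\,\one_{\{|f|>e^s\}}\le4h_s^2+16\,e^{-2s}g_s^4.
\]
By \eqref{eq:discrete-hyper}, $\mu_k(g_s^4)\le e^s$. Hence
\[
\Ent(f^2)\le2\int_0^\infty\mu_k\big(f^2\,\one_{\{|f|>e^s\}}\big)\,\dd s\le32\,\ell\sum_{j=1}^kj\,\|f_j\|_2^2+32.
\]
Apply this, by homogeneity, to $f-\mu_k(f)$, and conclude with \eqref{eq:rothaus}.
\end{proof}

\subsection{A defective log-Sobolev inequality}

\begin{proposition}\label{pr:defective}
Let $\alpha\in[1,2]^V$. For all $f\in\R^{\Xi_k}$,
\[
\Ent(f^2)\le\frac C{\kappa_\varrho}\,\cE_k(f)+Cn\,\|f\|_2^2.
\]
\end{proposition}

\begin{proof}
Let $\|f\|_2=1$ and $P:=f^2\mu_k$. With $\mathsf S$ denoting Shannon entropy,
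\begin{equation}\label{eq:shannon}
\Ent(f^2)=-\mathsf S(P)-P(\log\mu_k).
\end{equation}
We will use that $b_a(m)\asymp(1+m)^{a-1}$, uniformly in $a\in[1,4]$ and $m\in\N_0$.

\emph{Step 1: the reference measure.} The sequence $b_{|\alpha|}(m)$ is non-decreasing and has generating function $(1-s)^{-|\alpha|}$. So $b_{|\alpha|}(k)\,s^k/(1-s)\le(1-s)^{-|\alpha|}$ for $s\in(0,1)$. The choice $s=\varrho/(1+\varrho)$ gives $b_{|\alpha|}(k)\le e^{|\alpha|}(1+\varrho)^{|\alpha|-1}$. Since $0\le\alpha_x-1\le1$, \eqref{eq:mu} yields
\begin{equation}\label{eq:reference}
-\log\mu_k(\eta)\le Cn+(n-1)\log(1+\varrho)+U_{\rm dep}(\eta).
\end{equation}

\emph{Step 2: one edge.} For distinct $x,y$, let $\cE^{xy}$ be the Dirichlet form obtained by giving weight one to the pair $xy$ and weight zero to all other pairs. Thus $\cE_k=\sum_{xy}c_{xy}\,\cE^{xy}$. We claim that, under $P$,
\begin{equation}\label{eq:edge}
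\mathsf S\big(\eta\mid(\eta_v)_{v\ne x,y}\big)\ge P\big(\log(1+\eta_x)\big)-C-C\,\cE^{xy}(f).
\end{equation}
Condition on $(\eta_v)_{v\ne x,y}$. This fixes $m=\eta_x+\eta_y$. The conditional law of $\mu_k$ is the measure $\mu'$ given by \eqref{eq:mu} for $m$ particles on $\{x,y\}$. That of $P$ is $g^2\mu'$, with $g$ proportional to $f$. By the bounds on $b_a$, we have $\max\mu'\le C/(1+m)$, so
\[
\mathsf S(g^2\mu')\ge\log(1+m)-C-\Ent_{\mu'}(g^2).
\]

On two sites, $\beta_x\phi(x)+\beta_y\phi(y)=0$ implies
\[
\beta_x\beta_y(\phi(x)-\phi(y))^2=|\beta|\,\big(\beta_x\phi(x)^2+\beta_y\phi(y)^2\big).
\]
By \eqref{eq:add}, \eqref{eq:decomp} and Lemma \ref{lem:levels}, the two-site process with unit edge weight therefore has eigenvalue $j(\alpha_x+\alpha_y+j-1)\ge j$ in degree $j$. If $m\ge1$, its density is at least $1/4$, and Lemma \ref{lem:hyper} bounds $\Ent_{\mu'}(g^2)$ by $C$ times the two-site Dirichlet form of $g$. If $m=0$, this entropy vanishes. Averaging under $P$ proves \eqref{eq:edge}.

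\emph{Step 3: a spanning tree.} Let $\tau$ be a spanning tree of $G$, rooted at a site $o$. For $x\ne o$, let $x'$ be the parent of $x$, and let $s_x$ be the number of particles in the subtree rooted at $x$. The variables $(s_x)_{x\ne o}$ determine $\eta$. Knowing all of them except $s_x$ is the same as knowing $(\eta_v)_{v\ne x,x'}$. The chain rule, the fact that conditioning reduces entropy, and \eqref{eq:edge} give
\[
\mathsf S(P)\ge\sum_{x\ne o}\mathsf S\big(s_x\mid(s_y)_{y\ne x}\big)\ge\sum_{x\ne o}P\big(\log(1+\eta_x)\big)-Cn-C\sum_{xy\in\tau}\cE^{xy}(f).
\]
Combining this with \eqref{eq:shannon} and \eqref{eq:reference}, we get
\begin{equation}\label{eq:tree}
\Ent(f^2)\le Cn+2\,P(U_{\rm dep})+C\sum_{xy\in\tau}\cE^{xy}(f).
\end{equation}

Now choose $\tau$ at random, with probability proportional to the product of its edge weights. By Kirchhoff's formula \cite[Chapter 4]{LP}, $\tau$ contains $xy$ with probability $c_{xy}R_{xy}$, where
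\[
R_{xy}=\sup_{\phi\ne{\rm const.}}\frac{(\phi(x)-\phi(y))^2}{\sum_{vw}c_{vw}(\phi(v)-\phi(w))^2}\le\frac8{\gap_{\rm RW}}\le\frac{16}{\kappa_\varrho}.
\]
Here we used \eqref{eq:poincare}, $\alpha\in[1,2]^V$ and \eqref{eq:kappa-gap}. So the last sum in \eqref{eq:tree} has mean at most $16\,\cE_k(f)/\kappa_\varrho$. The term $P(U_{\rm dep})$ is bounded by \eqref{eq:dep}.
\end{proof}

\subsection{Proof of lower bound in Theorem \ref{th:SIP}}

\begin{proof}[Proof of \eqref{eq:goal}]
By Lemma \ref{lem:split}, we may assume that $\alpha\in[1,2]^V$. Proposition \ref{pr:degree} gives
\begin{equation}\label{eq:var}
\Var_{\mu_k}(f)\le C\,\cE_k(f)/\kappa_\varrho.
\end{equation}
In view of \eqref{eq:rothaus}, we may therefore assume that $\mu_k(f)=0$ and $\|f\|_2=1$. Write $f=g+h$, where $g:=\sum_{j\le|\alpha|}f_j$. By Lemma \ref{lem:levels}, $\cE_k(f)=\cE_k(g)+\cE_k(h)$.

For the low degrees, Lemma \ref{lem:hyper} and Proposition \ref{pr:degree} give
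\[
\Ent(g^2)\le\frac{C\log(2+1/\varrho)}{\kappa_\varrho}\,\cE_k(g).
\]
For the high degrees, Proposition \ref{pr:degree} gives $n\|h\|_2^2\le|\alpha|\,\|h\|_2^2\le C\,\cE_k(h)/\kappa_\varrho$. Then Proposition \ref{pr:defective} yields
\[
\Ent(h^2)\le\frac C{\kappa_\varrho}\,\cE_k(h).
\]

Finally, $f^2\le4\max(g^2,h^2)$, and $\mu_k(u^2\log_+u^2)\le\Ent(u^2)+1$ whenever $\|u\|_2\le1$. Hence
\[
\Ent(f^2)\le\mu_k(f^2\log_+f^2)\le4\Ent(g^2)+4\Ent(h^2)+C.
\]
By \eqref{eq:var}, the additive constant is at most a universal multiple of $\cE_k(f)/\kappa_\varrho$. This proves \eqref{eq:goal}, and completes the proof of Theorem \ref{th:SIP}.
\end{proof}

\section{Proof of Theorem \ref{th:BEP}}\label{sec:BEP}

We let $k\to\infty$, with $G$ and $\alpha$ fixed. For smooth $f$ on $\Delta_V$, set $f^{(k)}(\eta):=f(\eta/k)$. By \eqref{eq:conjugacy}, the law of $\eta/k$ under $\mu_k$ converges to $\pi$. Moreover,
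\[
f^{(k)}(\eta-\delta_x+\delta_y)-f^{(k)}(\eta)=k^{-1}(\partial_yf-\partial_xf)(\eta/k)+O(k^{-2}).
\]
It follows that, for all smooth $f$ and $g$,
\begin{equation}\label{eq:limit}
\cE_k(f^{(k)},g^{(k)})\to\cE(f,g),\qquad\Ent\big((f^{(k)})^2\big)\to\Ent_\pi(f^2).
\end{equation}
Corollary \ref{cor:SIP} gives $\lsi_k\ge\kappa_\varrho/C\ge\kappa_\infty/C$ for $k\ge|\alpha|$. With \eqref{eq:limit}, this proves the lower bound.

For the upper bound, let $\theta\in\Theta_\infty$, $\theta\not\equiv1$. The point $(\alpha_x\theta_x/|\alpha|)_{x\in V}$ lies in the relative interior of $\Delta_V$. So it is the mean of $\zeta$ under $F\pi$, for some density $F$ proportional to $e^{t\cdot\zeta}$. Apply Lemma \ref{lem:tilt} with $w_x=e^{t_x/k}$. The corresponding profiles converge to $\theta$, and $\varrho\to\infty$. By \eqref{eq:limit},
\[
4\,\cE(\sqrt F,\sqrt F)=\cE(F,\log F)\le4\,\cD(\theta),\qquad\Ent_\pi(F)\ge\cH(\theta).
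\]
Hence $\lsi_{\rm BEP}\le\cD(\theta)/\cH(\theta)$, and we minimize over $\theta$.\qed

\appendix
\section{Estimates of the Moser--Trudinger constant}\label{sec:app}

Here we prove Theorem \ref{th:examples}. By Corollary \ref{cor:SIP} and Theorem \ref{th:BEP}, it suffices to estimate $\kappa_\varrho$ for $\varrho\in[1,\infty]$. Both $\kappa_\varrho$ and $1/\tcom$ are proportional to $a$, so we take $\alpha\equiv1$. Constants may now depend on $d$ or $\Delta$.

For $\theta\in\Theta_\varrho$, let $v:=\log\theta-\langle\log\theta\rangle$ and $\Phi(s):=4\sinh^2(s/2)\ge s^2$. Then
\begin{equation}\label{eq:hD}
h:=\frac{\cH(\theta)}n=\log\langle e^v\rangle\le\log(1+\varrho),\qquad D:=\cD(\theta)=\sum_{xy}c_{xy}\,\Phi(v_x-v_y).
\end{equation}
By Hoeffding's lemma and the variational formula for effective resistance, $h\le(\max v-\min v)^2/8\le RD/8$. So on every graph
\begin{equation}\label{eq:commute}
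\kappa_\varrho\ge8/\tcom.
\end{equation}

\subsection{Tori of dimension one and two}
The upper bound follows from \eqref{eq:kappa-gap}. For $d=1$, the lower bound is \eqref{eq:commute}.

For $d=2$ we follow the classical Fourier proof of Trudinger's inequality. Write $v_x=\sum_m\hat v(m)e^{2\pi{\rm i}\,m\cdot x/L}$, where $m\ne0$ ranges over $\Z^2\cap(-L/2,L/2]^2$. Then $\sum_m|m|^2|\hat v(m)|^2\le CD$. For $p>2$ and $r:=2p/(p-2)$, we have $\sum_m|m|^{-r}\le Cp$. The Hausdorff--Young and H\"older inequalities give
\[
\langle|v|^p\rangle^{1/p}\le\Big(\sum_m|m|^2|\hat v(m)|^2\Big)^{1/2}\Big(\sum_m|m|^{-r}\Big)^{1/r}\le C\sqrt{pD}.
\]
Thus $v$ is centered and sub-Gaussian under the uniform measure, and $h\le CD$. That is, $\kappa_\varrho\ge1/(CL^2)$.

\subsection{Tori of dimension three and higher}
We first show that
\begin{equation}\label{eq:sup}
\max_x|v_x|\le CD^{1/d}.
\end{equation}
Fix $x$. Take nested boxes $B_0=\{x\}\subset B_1\subset\cdots\subset B_I=V$ of sides $s_i=2^i\wedge L$. For $i\ge1$, let $g_i$ be the average of $|v_y-v_z|$ over the edges $yz$ of $B_i$. By the $L^1$-Poincar\'e inequality on a box, the means of $v$ on $B_{i-1}$ and on $B_i$ differ by at most $Cs_ig_i$.

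By Jensen's inequality, $\Phi(g_i)\le CD/s_i^d$. Also $\Phi(s)\ge\max(s^2,s^{2d}/C)$. With $r:=D^{1/d}$, we obtain
\[
s_ig_i\le Cr\min\big\{(r/s_i)^{d/2-1},\,(s_i/r)^{1/2}\big\}.
\]
Since $d\ge3$, the sum over $i$ is at most $Cr$. This proves \eqref{eq:sup}.

Choose $\varepsilon=\varepsilon(d)>0$ so small that $D<(\varepsilon\log L)^d$ implies $\max|v|\le\frac12\log L$. For such $D$, the Poincar\'e inequality on the torus gives
\[
h\le\langle e^v-1-v\rangle\le L^{1/2}\langle v^2\rangle\le CL^{5/2-d}D\le\frac{CD}{(\log L)^d}.
\]
If instead $D\ge(\varepsilon\log L)^d$, then \eqref{eq:hD} and \eqref{eq:sup} give
\[
h\le\min\big\{\log(1+\varrho),\,CD^{1/d}\big\}\le\frac{CD}{(\log L)^d}\,\min\{\log(1+\varrho),\,\log L\}.
\]
In both cases $h\le CD\log(1+\varrho\wedge L)/(\log L)^d$, which is the desired lower bound on $\kappa_\varrho$.

For the upper bound, let $u_x:=(H-\dist(0,x))_+$, with $H>0$ chosen so that $\langle e^u\rangle=1+\varrho\wedge L$. Then $H\le C\log L$, and $\theta:=e^u/(1+\varrho\wedge L)$ belongs to $\Theta_\varrho$. Moreover,
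\[
\cD(\theta)\le C(\log L)^d,\qquad\cH(\theta)\ge L^d\log(1+\varrho\wedge L)-C(\log L)^{d+1}.
\]
This gives the claim for large $L$. For bounded $L$ it follows from \eqref{eq:kappa-gap}. Part (a) of Theorem \ref{th:examples} is proved.

\subsection{Graphs of bounded degree}
The lower bound is \eqref{eq:commute}. For the upper bound it suffices to treat $\varrho=1$ and, by \eqref{eq:kappa-gap}, large $n$.

Let $w:V\to[0,1]$ have maximum one and vanish on at least half of the sites. Choose $H>0$ with $\langle e^{Hw}\rangle=2$, so that $H\le\log(2n)$. Then $\theta:=e^{Hw}/2$ belongs to $\Theta_1$. It equals $1/2$ on at least half of the sites, so $\cH(\theta)\ge n/11$. We choose $w$ according to the size of $R=\tcom/n$.

Suppose that $R\ge\log(2n)$. Let $\phi$ be the voltage with boundary values $0$ and $1$ at two sites at effective resistance $R$. Exchanging these sites if necessary, we have $\phi\le1/2$ on at least half of $V$. The energy of $\phi$ is $1/R$. Its increment along any edge is at most the total current, which is $1/R$. For $w:=(2\phi-1)_+$, the increments of $Hw$ are then at most $2$, so $\cD(\theta)\le CH^2/R$. Hence $\kappa_1\le C(\log n)^2/\tcom$.

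Suppose instead that $R<\log(2n)$. Fix a site $o$, let $\ell:=\lceil\sqrt{\log n}\rceil$, and take $w:=(1-\dist(o,\cdot)/\ell)_+$. Its support has at most $\Delta^\ell\le n/2$ sites, and $\cD(\theta)\le\Delta^{\ell+1}e^{H/\ell}\le\exp(C\sqrt{\log n})$. Since $\tcom<n\log(2n)$, we get $\kappa_1\le\exp(C\sqrt{\log n})/\tcom$. This proves part (b).\qed

\end{document}
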